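\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ctG}{\widetilde{\mathcal{G}}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Finiteness of infinitesimal moduli in dimension $7$]{A short proof of finiteness for the infinitesimal moduli of the Strominger system in dimension $7$}
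\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarke, Garcia-Fernandez and Tipler proved that a solution of the Strominger system on a compact $7$-manifold has a finite-dimensional space of infinitesimal deformations modulo symmetries. We give a short proof. The diffeomorphism gauge is imposed on the variation of the $3$-form weighted by the dilaton. In this gauge, ellipticity follows in a few lines from the defining equations of $\Lambda^2_{14}$ and $\Lambda^3_{27}$. No differential identities for $G_2$ structures and no theory of mixed-order systems are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Joyce \cite{joy}, torsion-free $G_2$ structures on a compact $7$-manifold $M$ depend, up to isotopy, on $b^3(M)$ parameters. Heterotic supergravity suggests a version of this moduli problem in which the $G_2$ structure has torsion and is coupled to instantons \cite{FrIv03}. The unknowns are a positive $3$-form $\om$, a function $\phi$ (the dilaton), a linear connection $\nabla$ on $M$, and a connection $A$ on a principal $K$-bundle $P_K$. They are subject to the \emph{Strominger system in dimension $7$}, also called the heterotic $G_2$ system:
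\begin{equation}\label{eq:intro}
\begin{gathered}
d\om\wedge\om=0,\qquad d{*\om}=-4d\phi\wedge *\om,\\
F_A\wedge *\om=0,\qquad R_\nabla\wedge *\om=0,\\
dH=\tr(F_A\wedge F_A)-\tr(R_\nabla\wedge R_\nabla),
\end{gathered}
\end{equation}
where $H=-*(d\om+4d\phi\wedge\om)$. Writing $P_M$ for the oriented frame bundle, the symmetry group of \eqref{eq:intro} is $\ctG=\Aut(P_M\times_M P_K)$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Clarke, Garcia-Fernandez and Tipler \cite{CGT16,CGT22}]\label{th:intro}
Let $M$ be a compact $7$-manifold. At every solution of \eqref{eq:intro}, the infinitesimal deformations modulo the infinitesimal action of $\ctG$ form a finite-dimensional vector space.
\end{theorem}

This is the sense in which the moduli space is shown to be finite-dimensional in \cite[Theorems 1 and 2]{CGT16}; compare \cite[Theorem 1]{CGT22}. The proofs in those papers treat the linearised system as a multi-degree operator in the sense of Douglis and Nirenberg. Exactness of the symbol sequence is derived from three second-order identities for $2$-forms on a torsion-free background \cite[Lemma 3.2]{CGT22}. These rest on Bryant's tables \cite[Proposition 3]{Bryant}, and are then transferred to structures with torsion.

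A different description of the deformations, by the cohomology of an instanton on an auxiliary bundle, is due to de la Ossa, Larfors and Svanes \cite{DLS}. More recently, the deformation complex has been extended at large volume solutions by Clarke, Garcia-Fernandez, Moreno and Tipler \cite{CGMT}. Brongers \cite{Bro} has proved mixed-order ellipticity of a related complex near the standard embedding. Both of these recent complexes are based at a torsion-free structure.

The proof below rests on one choice. We take
$$
\chi=\dot\om+4\dot\phi\,\om,
$$
which is $e^{-4\phi}$ times the variation of $e^{4\phi}\om$, as an independent variable, and we fix the gauge on $\chi$ rather than on $\dot\om$. At the level of symbols, the gauge condition and the last equation of \eqref{eq:intro} then force $\chi\in\Lambda^3_{27}$. On that space the linearisation of $\om\mapsto *\om$ is just $-*$, and the equation for $d{*\om}$ says that an element of $\Lambda^2_{14}$ equals an element of $\Lambda^2_7$. This replaces all three identities.

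The ingredients have precedents. The combination $\dot\om+4\dot\phi\,\om$ occurs in \cite{CGT16}, as does the elimination of $\dot\phi$ by comparing types. In the torsion-free theory, the gauge $d^*\dot\om\in\Om^2_{14}$ is Joyce's \cite{joy}. It is also classical there that a coclosed $\beta\in\Om^2_{14}$ has $d\beta\in\Om^3_{27}$; see Hitchin \cite{Hit0}, Bryant \cite{Bryant}, and the account by Donaldson \cite[Section 2]{Don}. Our main step is a pointwise form of this fact. Ellipticity for instantons is well known \cite{RC}, and the device used to equalise the orders of the equations is modelled on the fourth-order Laplacian of Kodaira and Spencer \cite{KS}.

\section{Infinitesimal moduli}\label{sec:moduli}

Throughout, $M$ is a compact oriented $7$-manifold without boundary, and all sections are smooth. We work in the general setting of \cite[Section 2]{CGT16}. Thus $G$ is any Lie group, $P\to M$ is a principal $G$-bundle, and $c$ is an invariant symmetric bilinear form, of any signature, on the Lie algebra of $G$. For a positive $3$-form $\om$, a function $\phi$ and a connection $\theta$ on $P$, define $\cE=(\cE_1,\dots,\cE_4)$ by
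\begin{equation}\label{eq:system}
\begin{aligned}
\cE_1&=d\om\wedge\om, &\qquad \cE_2&=d{*\om}+4d\phi\wedge *\om,\\
\cE_3&=dH-c(F_\theta\wedge F_\theta), & \cE_4&=F_\theta\wedge *\om,
\end{aligned}
\end{equation}
with $H$ as above. The system \eqref{eq:intro} is $\cE=0$ for $P=P_M\times_M P_K$, $\theta=\nabla\times A$ and $c=\tr_{\mathfrak k}-\tr_{\mathfrak{gl}}$.

\subsection{Main result}

Fix a solution $x=(\om,\phi,\theta)$ of $\cE=0$. Let $\bfL=(\bfL_1,\dots,\bfL_4)$ be the linearisation of $\cE$ at $x$, acting on
$$
u=(\dot\om,\dot\phi,\dot\theta)\in\Om^3\times\Om^0\times\Om^1(\ad P).
$$
The connection $\theta$ identifies the Lie algebra of $\ctG=\Aut(P)$ with $\Om^0(TM)\times\Om^0(\ad P)$, and the infinitesimal action at $x$ is
\begin{equation}\label{eq:P}
\bfP(V,r)=(L_V\om,\ L_V\phi,\ d^\theta r+\iota_VF_\theta).
\end{equation}
Since $\ctG$ preserves solutions, $\bfL\bfP=0$. The space of infinitesimal moduli is
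$$
H^1(KS_7)=\ker\bfL/\im\bfP.
$$

Give $M$ the metric defined by $\om$, and give $\ad P$ any positive definite fibre metric. The latter need not be related to $c$ or to $\theta$. From now on we write variations as $u=(\chi,f,a)$, where
\begin{equation}\label{eq:variables}
\chi=\dot\om+4\dot\phi\,\om,\qquad f=\dot\phi,\qquad a=\dot\theta.
\end{equation}
This is an invertible pointwise change of variables. Formal adjoints are taken with respect to the norm $|u|^2=|\chi|^2+f^2+|a|^2$ on variations, and the usual induced norms on all other bundles.

\begin{theorem}\label{th:main}
The space $\cH=\ker\bfL\cap\ker\bfP^*$ is finite-dimensional, and $\ker\bfL=\cH\oplus\im\bfP$. In particular, $H^1(KS_7)\cong\cH$ is finite-dimensional.
\end{theorem}

Theorem \ref{th:intro} is a special case.

\subsection{Strategy of the proof}

We exhibit $\cH$ as the kernel of a single elliptic operator. The only analytic input is the basic theorem on such operators \cite[Theorem IV.4.12]{Wells}: if $\Box$ is a formally self-adjoint elliptic differential operator on a vector bundle $E$ over $M$, then
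\begin{equation}\label{eq:Hodge}
\dim\ker\Box<\infty,\qquad \Om^0(E)=\ker\Box\oplus\im\Box.
\end{equation}

From $G_2$ geometry we use only the following standard linear algebra; see \cite[Section 2]{Bryant}. There are orthogonal decompositions $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^3=\RR\om\oplus\Lambda^3_7\oplus\Lambda^3_{27}$. The map $V\mapsto\iota_V\om$ is an isomorphism from $TM$ onto $\Lambda^2_7$, and
\begin{align}
\Lambda^2_{14}&=\{\beta:\ \beta\wedge *\om=0\}=\{\beta:\ \beta\wedge\om=-{*\beta}\},\label{eq:14}\\
\Lambda^3_{27}&=\{\gamma:\ \gamma\wedge *\om=0,\ \gamma\wedge\om=0\}.\label{eq:27}
\end{align}
The derivative of $\om\mapsto *\om$ is $\dot\om\mapsto *J\dot\om$, where $J$ acts on the three summands of $\Lambda^3$ by $\frac43$, $1$ and $-1$ respectively \cite[Proposition 10.3.5]{joy}.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $v$ be a unit covector at a point of $M$, identified with a vector by the metric. Contraction $\iota_v$ is the transpose of $v\wedge\cdot\,$, and every form $\gamma$ satisfies
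\begin{equation}\label{eq:ext}
\gamma=v\wedge\iota_v\gamma+\iota_v(v\wedge\gamma),\qquad v\wedge *\gamma=\pm *\iota_v\gamma.
\end{equation}

\subsection{Linearisation and symbols}

We normalise principal symbols so that $d$ has symbol $v\wedge\cdot\,$. If an operator of order $k$ has symbol $q$, its formal adjoint then has symbol $(-1)^kq^t$.

\begin{lemma}\label{lem:symbols}
The operators $\bfP,\bfL_1,\bfL_2,\bfL_4$ have order one, and $\bfL_3$ has order two. Denote the symbols of $\bfP$ and $\bfL_i$ at $v$ by $p$ and $\ell_i$. In the variables \eqref{eq:variables},
\begin{align*}
p(V,r)&=(v\wedge\iota_V\om,\ 0,\ v\otimes r), & \ell_2u&=v\wedge *\bigl(J\chi-\tfrac43f\om\bigr),\\
\ell_3u&=-v\wedge *(v\wedge\chi), & \ell_4u&=v\wedge a\wedge *\om.
\end{align*}
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to terms of order zero in $(V,r)$ or in $u$. In \eqref{eq:P} we have $L_V\om\equiv d\iota_V\om$, $L_V\phi\equiv0$ and $\iota_VF_\theta\equiv0$, which gives $p$. The variation of the Hodge star is of order zero in $\dot\om$, so differentiating \eqref{eq:system} gives
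\begin{align*}
\bfL_1u&\equiv d\dot\om\wedge\om,\\
\bfL_2u&\equiv d{*}(J\dot\om+4f\om)=d{*}\bigl(J\chi-\tfrac43f\om\bigr),\\
\bfL_3u&=d\dot H-2c(d^\theta a\wedge F_\theta),\qquad \dot H\equiv-*(d\dot\om+4df\wedge\om)\equiv-{*d\chi},\\
\bfL_4u&\equiv d^\theta a\wedge *\om.
\end{align*}
In the second line we used $J\dot\om=J\chi-\frac{16}{3}f\om$.
\end{proof}

\subsection{Ellipticity}

\begin{prop}\label{prop:key}
If $p^tu$, $\ell_2u$, $\ell_3u$ and $\ell_4u$ all vanish, then $u=0$.
\end{prop}

\begin{proof}
Put $\beta=\iota_v\chi$. The condition $p^tu=0$ says that $\la\beta,\iota_V\om\ra+\la\iota_va,r\ra=0$ for all $V$ and $r$, that is,
$$
\beta\in\Lambda^2_{14},\qquad \iota_va=0.
$$
By \eqref{eq:ext}, $\ell_3u=0$ means that $\iota_v(v\wedge\chi)=0$, so $\chi=v\wedge\beta$. Since $\iota_v\beta=0$, equation \eqref{eq:14} gives
$$
\chi\wedge *\om=v\wedge\beta\wedge *\om=0,\qquad \chi\wedge\om=-v\wedge *\beta=0.
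$$
Hence $\chi\in\Lambda^3_{27}$ by \eqref{eq:27}, and $J\chi=-\chi$. The equation $\ell_2u=0$ now reads $\iota_v(\chi+\frac43f\om)=0$, or
$$
\beta=-\tfrac43f\,\iota_v\om.
$$
The left side lies in $\Lambda^2_{14}$ and the right side in $\Lambda^2_7$, so both vanish. Thus $f=0$ and $\chi=v\wedge\beta=0$.

Finally, let $\alpha\in\Lambda^1$ be a component of $a$ in a basis of the fibre of $\ad P$, and put $\eta=v\wedge\alpha$. By $\ell_4u=0$ and \eqref{eq:14}, we have $\eta\in\Lambda^2_{14}$, so $\eta\wedge *\eta=-\eta\wedge\eta\wedge\om=0$. Therefore $\eta=0$. Since $\iota_v\alpha=0$, we get $\alpha=\iota_v\eta=0$.
\end{proof}

\subsection{End of the proof}

Consider the formally self-adjoint operators
$$
D=\bfP\bfP^*+\sum_{i\neq3}\bfL_i^*\bfL_i,\qquad \Box=D^2+\bfL_3^*\bfL_3,
$$
of orders two and four. For the $L^2$ product,
$$
(\Box u,u)=\|Du\|^2+\|\bfL_3u\|^2,\qquad (Du,u)=\|\bfP^*u\|^2+\sum_{i\neq3}\|\bfL_iu\|^2,
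$$
so $\ker\Box=\cH$. The symbol of $\Box$ at $v$ is
$$
\Bigl(pp^t+\sum_{i\neq3}\ell_i^t\ell_i\Bigr)^2+\ell_3^t\ell_3.
$$
By the same two identities for the pointwise product, an element of its kernel is annihilated by $p^t$ and by every $\ell_i$. It therefore vanishes by Proposition \ref{prop:key}. Thus $\Box$ is elliptic, and $\cH$ is finite-dimensional by \eqref{eq:Hodge}.

Now let $u\in\ker\bfL$. Since $\im\Box\subset\im\bfP+\im\bfL^*$, \eqref{eq:Hodge} allows us to write
$$
u=h+\bfP\xi+\bfL^*w,\qquad h\in\cH,
$$
with $\xi$ and $w$ smooth. Applying $\bfL$ and using $\bfL\bfP=0$ gives $\bfL\bfL^*w=0$. Pairing with $w$ gives $\bfL^*w=0$. Hence $\ker\bfL=\cH+\im\bfP$, and the sum is orthogonal because $\cH\subset\ker\bfP^*$. This proves Theorem \ref{th:main}. \qed

\begin{remark}
Proposition \ref{prop:key} does not involve $\ell_1$, and adding a constant multiple of $\om$ to $H$ does not change $\ell_3$. The proof therefore applies unchanged if $H$ is modified in this way and the first equation is replaced by $d\om\wedge\om=\lambda\,\om\wedge *\om$ for a fixed $\lambda\in\RR$. This is the form the system takes for anti-de Sitter compactifications (see \cite[Section 2.2]{CGMT}).
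\end{remark}

\end{document}
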